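\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\ra}{\rightarrow}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{A sharp Hasse-Arf theorem for $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
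\begin{document}

\maketitle

\begin{abstract}
Let $p>2$ and let $G$ be a finite $p$-group. We determine
exactly which denominators occur among the upper
ramification breaks of totally ramified $G$-extensions of
local fields with residue characteristic $p$. Let $\nu(G)$
be the greatest length of a chain of elementary abelian
normal subgroups with distinct centralizers in a quotient
of $G$ with cyclic center. We prove that every upper break
lies in $p^{-\nu(G)}\Z$, in both equal and mixed
characteristic, and that every class in $p^{-\nu(G)}\Z/\Z$
contains such a break. Since $\nu(G)=0$ exactly when $G$
is abelian, this contains the Hasse-Arf theorem and its
converse for $p$-groups. It also sharpens the bound given
by the integrality of Artin conductors.
\end{abstract}

\section{Introduction}

Let $L/K$ be a finite totally ramified Galois extension of
local fields with residue characteristic $p$ and Galois
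group $G$. The upper ramification breaks of $L/K$ are
rational numbers, and by the Hasse-Arf theorem they are
integers when $G$ is abelian. Elder and Keating \cite{EK}
proved a converse for $p>2$: every nonabelian group which
occurs in this way also occurs for an extension with a
nonintegral upper break. These two theorems tell us whether
a given group allows fractional breaks. They leave open the
question of which fractions it allows.

In this paper we answer that question for all $p$-groups
with $p>2$. Define $\nu(G)$ to be the largest $r$ for which
some quotient $\Gbar$ of $G$ with cyclic center has
elementary abelian normal subgroups $A_0<A_1<\cdots<A_r$
such that
\[C_{\Gbar}(A_0)>C_{\Gbar}(A_1)>\cdots>C_{\Gbar}(A_r).\]
We show that for every nontrivial finite $p$-group $G$,
\begin{equation} \label{main}
\left\{u+\Z:
\begin{array}{c}
u\text{ is an upper break of a}\\
\text{totally ramified $G$-extension}
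\end{array}\right\}=p^{-\nu(G)}\Z/\Z.
\end{equation}
The inclusion $\subset$ is Theorem~\ref{bound}, which holds
over all local fields of either characteristic. The
inclusion $\supset$ is Theorem~\ref{exist}. It holds over
each individual local field of characteristic $p$, and over
each local field of characteristic 0 which is sufficiently
ramified.

The classical restriction on denominators comes from Artin's
theorem on conductors \cite[VI]{cl}: if $u$ is the largest
upper break and $\chi$ is an irreducible character which is
nontrivial on $G^u$, then $\chi(1)u\in\Z$. Our bound is never
weaker than this one, and it can be much stronger. For
instance, the breaks of a metacyclic $p$-extension always
lie in $p^{-1}\Z$, although metacyclic $p$-groups have
irreducible characters of arbitrarily large degree. For the
Heisenberg group over $\Z/p^n\Z$ with $n\ge2$, Artin's
theorem allows the denominator $p^n$, but the largest one
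that occurs is $p^2$.

In characteristic $p$, the breaks have been classified for
groups of order $p^3$ by Elder \cite{p3}. They have been
expressed in terms of defining equations by Abrashkin
\cite{Ab} for nilpotency class less than $p$, and by Imai
\cite{Im1,Im2} for certain unipotent groups. Tsouknidas
\cite{Ts} gave a criterion, also in terms of equations, for
all the breaks to be integers, and Inoue \cite{In} studied
the converse to Hasse-Arf over imperfect residue fields. We
know of no earlier determination of the denominators from
the group alone which applies to all $p$-groups.

Sections~\ref{ram} and \ref{groups} contain the facts that
we need about ramification and about $\nu(G)$. In
Section~\ref{pext} we construct extensions with prescribed
denominators. The remaining sections prove the upper bound.
To a character of an elementary abelian ramification
subgroup we attach an algebraic element $\beta$ whose
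valuation records the largest break. We then measure how
$\beta$ varies on smaller and smaller discs. The rate of
variation starts at the reciprocal of the denominator, and
it can increase only when two ramification subgroups fail to
commute. The variation is studied in Section~\ref{var}, the
element $\beta$ is constructed in Section~\ref{AS}, and in
Section~\ref{den} we show that the rate must increase by a
definite amount.

Several ingredients come from earlier work. The use of discs
is in the spirit of Abbes and Saito \cite{AbS}, and the
leading term of $\beta$ is essentially Kato's refined Swan
conductor \cite{Ka}. Our variation function resembles the
Herbrand functions of Bushnell and Henniart \cite{BH}. In
characteristic 0 we rely on Le Borgne's form \cite{LB} of
the Ax-Sen-Tate theorem.

In what follows $p$ is an odd prime, and a local field is a
complete discretely valued field whose residue field $k$ is
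perfect of characteristic $p$. Given a local field $K$ with
uniformizer $\pi_K$, we let $v$ be the valuation with
$v(\pi_K)=1$ on the completion $C$ of an algebraic closure
$\Kbar$, and we let $\m$ be the maximal ideal of $\OO_C$. Set
$e=v(p)$, so that $e=\infty$ in characteristic $p$. Write
$\Gamma_E$ for the absolute Galois group of a field $E$, and
set $\Gamma=\Gamma_K$ and $\wp(X)=X^p-X$. A congruence with
no modulus indicated is a congruence modulo $\m$.

\section{Ramification groups and characters} \label{ram}

The facts about ramification groups used here can be found
in \cite[IV]{cl}. Let $E/K$ be a totally ramified Galois
extension of degree $d$, with group $H$ and uniformizer
$\pi$. For $\sigma\in H$ set $i(\sigma)=v(\sigma\pi/\pi-1)$.
For $b\ge0$ define $\rho(b)$ by
\begin{equation} \label{rho}
\sum_{\sigma\in H}\min\{\rho(b),i(\sigma)\}=b.
\end{equation}
Thus $d\rho$ is the Herbrand function $\psi_{E/K}$, and the
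upper ramification groups are
$H^b=\{\sigma:i(\sigma)\ge\rho(b)\}$. Write $H^{b+}$ for
$H^{b+\epsilon}$ with $\epsilon>0$ small. Then $b$ is an
upper break if $H^b\ne H^{b+}$. The left and right
derivatives of $\rho$ at $b$ are $1/|H^b|$ and $1/|H^{b+}|$.
The groups $H^b$ and $H^{b+}$ are compatible with quotients,
so they define closed subgroups $\Gamma^b$ and $\Gamma^{b+}$
of $\Gamma$. If $H$ is a $p$-group then $H^b/H^{b+}$ is
elementary abelian and central in $H/H^{b+}$.

Set
\[\delta=\sum_{\sigma\ne1}i(\sigma)
=\int_0^\infty\left(1-\frac1{|H^b|}\right)db,\]
and fix $x>0$ such that $H^{x+}=1$. Then $\delta<x$ and
$\rho(b)=b-\delta$ for $b\ge x$. For $b>x$ we have
$\Gamma^b=\Gamma_E^{d\rho(b)}$. Given a character
$\chi:\Gamma_E\ra\F_p$, let $\br(\chi)$ be the largest $b>x$
such that $\chi(\Gamma^b)\ne0$, with $\br(\chi)=x$ if there
is no such $b$. If $\chi$ defines a ramified $C_p$-extension
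of $E$ with ramification break $n$ then
\begin{equation} \label{brk}
\br(\chi)=\max\{x,\;n/d+\delta\}.
\end{equation}

We will use Artin-Schreier equations in both
characteristics. Say $F\in C$ is {\em admissible} if
$v(F)>-e$. For $j\ge0$ the map $y\mapsto y^{p^j}$ induces an
additive bijection
\begin{equation} \label{frob}
\{y\in C:v(y)>-e/p^j\}/\m\longrightarrow
\{y\in C:v(y)>-e\}/\m.
\end{equation}
Hence $p^j$th roots of admissible elements are well-defined
and additive modulo $\m$. Let $F\in E$ be admissible and let
$\wp(y)=F$. By Hensel's lemma the roots of $\wp(Y)=F$ are
congruent to $y,y+1,\ldots,y+p-1$. Therefore
$\gamma y\equiv y+\chi_F(\gamma)$ for a character
$\chi_F:\Gamma_E\ra\F_p$. The map $F\mapsto\chi_F$ is
additive, and $\chi_F=0$ if and only if $F\in\wp(E)$. If
$v(F)=-n/d$ with $n>0$ and $p\nmid n$ then $\chi_F$ has
ramification break $n$. Conversely, every ramified character
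of order $p$ with break $n<de$ has this form. For the last
two statements see Propositions~2.4 and 2.5 in
\cite[III]{FV}.

\section{Centralizer chains in $p$-groups} \label{groups}

Let $G$ be a nontrivial finite $p$-group with cyclic center
and let $Z$ be its central subgroup of order $p$. Then every
nontrivial normal subgroup of $G$ contains $Z$. Let $A\ne1$
be an elementary abelian normal subgroup of $G$. Define
$\ell(G,A)$ to be the largest $r$ for which there are normal
subgroups $A_0<\cdots<A_r\le A$ of $G$ with distinct
centralizers. Thus $\nu$ is the maximum of $\ell$ over all
quotients with cyclic center and all choices of $A$.

\begin{lemma} \label{pairing}
Let $B'\le B$ and $U'\le U\le A$ be normal subgroups of $G$
such that $[G,B]\le B'$, $[G,U]\le U'$, and
$[B',U]=[B,U']=1$. Then the commutator induces a bilinear
pairing $B/B'\times U/U'\ra Z$.
\end{lemma}

\begin{proof}
Write $A$ additively. For $\sigma\in B$ and $a\in U$ the
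element $\sigma a-a$ depends only on the cosets $\sigma B'$
and $a+U'$. These cosets are fixed by $G$, so $\sigma a-a$
lies in $A\cap Z(G)=Z$. Bilinearity follows.
\end{proof}

\begin{prop} \label{nu}
\begin{enumerate}[(a)]
\item We have $\ell(G,A)<\rank(A)$.
\item If $\chi$ is a faithful irreducible character of $G$
then $p^{\ell(G,A)}\le\chi(1)$.
\item A nontrivial finite $p$-group $P$ satisfies $\nu(P)=0$
if and only if $P$ is abelian.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A_0<\cdots<A_r$ be a chain as in the definition. Since
$1$ and $Z$ have the same centralizer we may assume that
$Z\le A_0$, which gives (a). Let $\lambda$ be a constituent
of $\chi|_A$. Then $\lambda$ is nontrivial on $Z$, and hence
on the nontrivial normal subgroup $[C_G(A_{i-1}),A_i]$.
Therefore the stabilizers of the characters $\lambda|_{A_i}$
are strictly decreasing. It follows that $\lambda$ has at
least $p^r$ conjugates, which proves (b).

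If $P$ is abelian then clearly $\nu(P)=0$. Otherwise the
image of a nonlinear irreducible representation is a
nonabelian quotient of $P$ with cyclic center. Since $p>2$
this quotient has a normal subgroup isomorphic to $C_p^2$
\cite[5.4.10]{Go}, and this subgroup is not central. Hence
$\nu(P)\ge1$.
\end{proof}

\begin{remark}
The proposition determines $\nu$ for many groups. By (a) and
(c), a nonabelian metacyclic $p$-group has $\nu=1$. An
extraspecial group of order $p^{2r+1}$ has $\nu=r$, by (b)
and the existence of an elementary abelian subgroup of rank
$r+1$. If $|P|=p^r$ then the regular wreath product
$C_p\wr P$ has $\nu=r$; here we use (b) and the subspaces of
$\F_p[P]$ fixed by the terms of a chief series of $P$.
Finally, let $G$ be the Heisenberg group over $\Z/p^n\Z$
with $n\ge2$. Every section of $G$ is generated by three
elements, so $\nu(G)\le2$. The matrices congruent to 1
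modulo $p^{n-1}$ form a subgroup $A$ with $\ell(G,A)=2$, so
$\nu(G)=2$.
\end{remark}

\section{$p$-extensions with a prescribed denominator}
\label{pext}

In this section we work over $K=k((t))$. Say that a
continuous homomorphism from $\Gamma$ to a finite $p$-group
is {\em totally ramified} if its restriction to the inertia
group is onto. We use the following consequence of a theorem
of Witt \cite[Corollary~3.2]{EK}: if $G$ is a finite
$p$-group and $N\trianglelefteq G$, then every totally
ramified homomorphism $\Gamma\ra G/N$ lifts to a totally
ramified homomorphism $\Gamma\ra G$. The choice of
Artin-Schreier generators in the next proof is borrowed from
Elder's one-dimensional elementary abelian extensions
\cite{scaf}.

\begin{prop} \label{construct}
Let $G$ be a $p$-group with cyclic center and let $A$ be an
elementary abelian normal subgroup with $\ell(G,A)\ge r\ge1$.
Let $b$ be a positive integer with $p\nmid b$. Then $K$ has
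a totally ramified $G$-extension with an upper break in
$bp^{-r}+\Z$.
\end{prop}

\begin{proof}
Write $A$ additively, let $z$ generate $Z$, and choose a
linear map $\lambda:A\ra\F_p$ with $\lambda(z)=1$. Extend
$\lambda$ to a map $A\otimes K^{sep}\ra K^{sep}$. Let
$A_0<\cdots<A_r\le A$ be normal subgroups with distinct
centralizers. Set $B_0'=G$, and for $1\le i\le r$ set
$B_i'=C_G(A_i)$. Choose $B_i\trianglelefteq G$ with
$B_i'<B_i\le B_{i-1}'$ and $|B_i:B_i'|=p$. Then
$A_i'=C_{A_i}(B_i)$ is a proper subgroup of $A_i$ which is
normal in $G$. Hence there is
$a_i\in A_i\smallsetminus A_i'$ which is fixed by $G$ modulo
$A_i'$. By Lemma~\ref{pairing} there is $\sigma_i\in B_i$
with $\sigma_ia_i=a_i-z$.

We construct compatible totally ramified homomorphisms
$f_i:\Gamma\ra G/B_i'$ and integers $0=n_0<n_1<\cdots<n_r$.
Given $f_{i-1}$, choose a totally ramified lift
$f_i^0:\Gamma\ra G/B_i'$. Then $\Gamma$ acts diagonally on
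$A_i\otimes K^{sep}$ through $f_i^0$. By Hilbert's
Theorem~90 there is an invariant element
$m_i^0\in a_i\otimes1+A_i'\otimes K^{sep}$. Choose
$n_i>n_{i-1}$ such that $n_i\ge-v(\lambda(m_i^0))$ and
$b+p^{r+1}n_i$ exceeds all the upper breaks of $f_i^0$. Set
$\mu_i=t^{-n_i}$ and $\alpha_i=\mu_i^{p^{r+1}}t^{-b}$, and let
$\wp(y_i)=\alpha_i$. Since $\sigma_i$ is central of order $p$
in $G/B_i'$, the formula
\[f_i(\gamma)=f_i^0(\gamma)\sigma_i^{\chi_{\alpha_i}(\gamma)}\]
defines a homomorphism which lifts $f_{i-1}$. It is totally
ramified by the choice of $n_i$. Since
$(\sigma_i\otimes1)m_i^0=m_i^0-z\otimes1$, the element
$m_i=m_i^0+z\otimes y_i$ is invariant for the action defined
by $f_i$. Finally, let $f:\Gamma\ra G$ be a totally ramified
lift of $f_r$. Then $m_1,\ldots,m_r$ are all invariant for
the action on $A\otimes K^{sep}$ defined by $f$.

Let $c_1,\ldots,c_r\in K$ be the solution of
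\[\sum_ic_i\mu_i=1,\qquad
\sum_ic_i\mu_i^{p^h}=0\quad(1\le h\le r-1).\]
The Moore determinant $\det(\mu_i^{p^h})$ has valuation
$-\sum_lp^{l-1}n_l$, and the minors that appear in Cramer's
rule are $p$th powers of smaller Moore determinants. Hence
\[v(c_i)=\sum_{l=1}^ip^{l-1}(n_l-n_{l-1})\ge n_i.\]
Set $m=\sum_ic_im_i$ and $c=\sum_ic_i\mu_i^{p^r}$. In $\Kbar$
we have
\[y_i=\sum_{l=1}^{r+1}\mu_i^{p^{r+1-l}}t^{-b/p^l}
+y_i^{1/p^{r+1}}.\]
The elements $c_iy_i^{1/p^{r+1}}$ and $c_i\lambda(m_i^0)$ have
valuation greater than $-b/p^{r+1}$. Therefore $\lambda(m)$
is equal to $ct^{-b/p}+t^{-b/p^{r+1}}$ plus terms with
valuation greater than $-b/p^{r+1}$, and so
\begin{equation} \label{deep}
v(\lambda(m)^p-c^pt^{-b})=-b/p^r.
\end{equation}

Since $p>2$ there is $j\in\Z$ with $j\not\equiv0,b\pmod p$.
Let $\varphi$ be the endomorphism of $A\otimes K^{sep}$ which
raises the second factor to the $p$th power. For a large
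integer $n$ define an invariant element
\[F=t^{j-pn}\left(\varphi(m)
-\frac{j}{j-b}\,z\otimes c^pt^{-b}\right).\]
Choose $Y\in A\otimes K^{sep}$ with $\varphi(Y)-Y=F$. Then
$\zeta(\gamma)=\gamma Y-Y$ is a 1-cocycle with values in $A$,
so $f'=\zeta f$ is a homomorphism $\Gamma\ra G$.

Let $\eta:G\ra\F_p$ be a nonzero homomorphism. Then
$\eta f'=\eta f+\chi_{\eta(F)}$. Since $z\in[G,G]$ we have
$\eta(F)=t^{j-pn}\eta(m)^p$, with $\eta(m)\in K$. This element
is either 0, or has valuation which is prime to $p$ and
tends to $-\infty$ with $n$. In both cases $\eta f'$ is
ramified for large $n$. By the Burnside basis theorem it
follows that $f'$ is totally ramified.

Let $E$ be the fixed field of $f^{-1}(A)$. Then
$\lambda(F)\in E$, and on $\Gamma_E$ we have
$\lambda f'=\lambda f+\chi_{\lambda(F)}$. Let
$\theta=t\,\frac{d}{dt}$. By (\ref{deep}) the element
\[\theta\lambda(F)=jt^{j-pn}(\lambda(m)^p-c^pt^{-b})\]
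has valuation $-u$, where $u=pn-j+b/p^r$. Write
$\lambda(F)=h+\wp(g)$ with $g\in E$ and
$v(g)\ge v(\lambda(F))/p$, where $h$ is either integral or
has order prime to $p$ in $E$. The formula for the different
shows that $v(\theta y)\ge v(y)-\delta$ for $y\in E$, with
equality if $y$ has order prime to $p$. Hence
$v(\theta g)+n$ is bounded below independently of $n$. Since
$\theta h=\theta\lambda(F)+\theta g$, for large $n$ we get
$v(\theta h)=-u$. Thus $h$ is not integral and
$-v(h)+\delta=u$. For large $n$ it now follows from
(\ref{brk}) that $\lambda f'$ is nontrivial on $\Gamma^u$ and
trivial on $\Gamma^{u+}$. Therefore $u$ is an upper break of
the extension defined by $f'$.
\end{proof}

\begin{theorem} \label{exist}
Let $G$ be a nontrivial finite $p$-group. There is a
constant $e_0$, depending only on $G$, with the following
property. If $K$ is a local field of characteristic $p$, or
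of characteristic 0 with $e\ge e_0$, then every class in
$p^{-\nu(G)}\Z/\Z$ contains an upper break of some totally
ramified $G$-extension of $K$.
\end{theorem}

\begin{proof}
Suppose $K$ has characteristic $p$. The zero class is
realized by a quotient of $G$ of order $p$, and by
Proposition~\ref{construct} every other class is realized by
some quotient of $G$. We lift to a totally ramified
$G$-extension, which retains the upper breaks of its Galois
subextensions. Now choose one such extension of $\F_p((t))$
for each class, and let $e_0$ exceed all their breaks. These
extensions give extensions of $k((t))$ with the same breaks.
By \cite[Th\'eor\`eme~2.8]{Del}, a local field of
characteristic 0 with residue field $k$ and $e\ge e_0$ has
totally ramified $G$-extensions with these same breaks.
\end{proof}

\section{Variation of algebraic elements} \label{var}

In this section and the next we assume that $k$ is
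algebraically closed. Let $\Lambda\subset\OO_K$ be $k$ if $K$
has characteristic $p$, and the Witt ring $W(k)$ otherwise.
Let $E,H,d,\pi,\rho$ be as in Section~\ref{ram}. A {\em lift}
of $y\in E^\times$ is a series $\wt y\in X^n\Lambda[[X]]$ such
that $\wt y(\pi)=y$, where $n=dv(y)$; the lift of 0 is 0. We
get a lift by expanding $y$ in powers of $\pi$. Every lift
satisfies $\wt y(\sigma\pi)=\sigma y$ for $\sigma\in H$, and
$v(\wt y(\xi))=v(y)$ whenever $v(\xi)=1/d$.

Let $t$ be a lift of $\pi_K$, and for $b>0$ set
\[D(b)=D_E(b)=\{\xi\in C:v(\xi/\pi-1)\ge\rho(b)\}.\]
The valuation of an analytic function on a disc is the
infimum of the valuations of its values.

\begin{lemma} \label{discs}
Let $b>0$ be rational.
\begin{enumerate}[(a)]
\item The function $t-\pi_K$ has valuation $1+b$ on $D(b)$.
Its zeros there are the points $\sigma\pi$ with
$\sigma\in H^b$, and they are simple.
\item If $Y\in X^n\Lambda[[X]]$ vanishes at $\pi$ then $Y$ has
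valuation at least $n/d+e+b$ on $D(b)$.
\item Let $\Omega\supset E$ be a finite Galois extension of
$K$. Then a lift of $\pi$ with respect to $\Omega$ maps
$D_\Omega(b)$ onto $D_E(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Weierstrass preparation, $t-\pi_K$ is the product of
$g(X)=\prod_\sigma(X-\sigma\pi)$ and a unit of $\OO_K[[X]]$.
Hence (a) follows from (\ref{rho}). The same computation for
$\Omega/E$ gives (c), since
$\psi_{\Omega/K}=\psi_{\Omega/E}\circ\psi_{E/K}$. In
characteristic $p$ the series $Y$ in (b) is 0. In
characteristic 0, $X^{-n}Y$ is divisible by the minimal
polynomial of $\pi$ over $\Lambda$. This polynomial is the
product of $g$ and $d(e-1)$ linear factors, each of which has
valuation at least $1/d$ on $D(b)$. Its valuation on $D(b)$
is therefore at least $e+b$.
\end{proof}

We will often use (b) in the following form. If elements of
$E$ satisfy a polynomial identity over $\Z$ whose terms have
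valuation at least $\mu$, then their lifts satisfy the
identity on $D(b)$ up to an error with valuation at least
$\mu+e$.

Define the {\em level} of $y\in C$ by $\lv(y)=-1-v(y)$. The
shift by 1 will make levels agree with ramification breaks.
Let $\beta\in\Kbar^\times$ with $v(\beta)\ne0$. If $\beta$ is
separable over $K$, choose a finite Galois extension
$\Omega/K$ containing $\beta$ and a lift $\wt\beta$.
Otherwise choose $\Omega$ containing $\beta^q$ for some power
$q$ of $p$, and let $\wt\beta$ be the $q$th root of the lift
of $\beta^q$. The {\em variation} of $\beta$ is the function
\[\omega(b)=\sup_{\xi\in D_\Omega(b)}\lv(\wt\beta(\xi)-\beta)
\quad(b>0),\qquad\omega(0)=\lv(\beta).\]
By Lemma~\ref{discs}(c) we can enlarge $\Omega$ without
changing $\omega$, by composing lifts.

The next lemma is due to Le Borgne \cite{LB}. We include a
proof since our residue field is infinite.

\begin{lemma} \label{ax}
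Assume $e<\infty$. Let $K_1/K$ be finite, and suppose that
$v(\sigma\beta-\beta)\ge V$ for all $\sigma\in\Gamma_{K_1}$.
Then for $j\ge1$ and $\epsilon>0$ there is $y\in\Kbar$ such
that $[K_1(y):K_1]\le p^{j-1}$ and
\[v(\beta-y)>V-\epsilon-\frac{e}{p^{j-1}(p-1)}.\]
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer of $K_1$. The field
$K_\infty=\bigcup_nK_1(\varpi^{1/p^n})$ is deeply ramified
\cite{CG}, so $K_\infty(\beta)$ contains an element $w$ with
$v(w)>-\epsilon$ whose trace to $K_\infty$ is 1. The trace
$y'$ of $w\beta$ then satisfies $v(\beta-y')>V-\epsilon$.
Hence $v(\sigma y'-y')>V-\epsilon$ for
$\sigma\in\Gamma_{K_1}$. Write
$y'=\sum_{0\le i<p^n}a_i\varpi^{i/p^n}$ with $a_i\in K_1$, and
choose $\sigma$ which multiplies $\varpi^{1/p^n}$ by a
primitive $p^n$th root of unity. If $i/p^n$ has denominator
$p^l>1$ then the $i$th term of $\sigma y'-y'$ has valuation
\[v(a_i\varpi^{i/p^n})+\frac{e}{p^{l-1}(p-1)}.\]
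When this number is divided by $v(\varpi)$, the $p$-part of
its denominator is $p^l$. Thus it determines $l$, and then
$i$. So the nonzero terms have distinct valuations, all of
which must exceed $V-\epsilon$. We get $y$ from $y'$ by
omitting the terms with $l\ge j$.
\end{proof}

\begin{prop} \label{slopes}
The function $\omega$ is continuous, piecewise linear, and
strictly decreasing. Denote its left and right derivatives
by $-s^-(b)$ and $-s^+(b)$.
\begin{enumerate}[(a)]
\item We have $s^+(0)=p^{\ord_p(v(\beta))}$.
\item Let $b>0$. Then $\lv(\sigma\beta-\beta)\le\omega(b)$ for
$\sigma\in\Gamma^b$. The $\sigma$ for which this inequality
is strict form a subgroup of $\Gamma^b$, and if $n(b)$ is its
index then $s^+(b)\le n(b)s^-(b)$.
\item Assume $e<\infty$. Let $b\ge0$ and $j\ge1$ satisfy
$\omega(b)>\lv(\beta)-e$ and $s^+(b)\le p^{-j}$. Then there
is $\sigma\in\Gamma^{b+}$ such that
\[\lv(\sigma\beta-\beta)\ge\omega(b)-\frac{e}{p^{j-1}(p-1)}.\]
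\end{enumerate}
\end{prop}

\begin{proof}
In characteristic $p$, replacing $\beta$ with $\beta^q$
multiplies all the valuations involved by $q$. So we may
assume that $\beta\in\Omega=E$. By the theory of Newton
polygons $\omega$ is piecewise linear, $|H^b|s^-(b)$ is the
number of zeros of $\wt\beta-\beta$ in $D(b)$, and
$|H^{b+}|s^+(b)$ is the number of zeros in the open disc
$v(\xi/\pi-1)>\rho(b)$. Both numbers are positive, since
$\pi$ is a zero.

(a) The series $\wt\beta(\pi(1+W))/\beta-1\in\OO_E[[W]]$
reduces to $(1+W)^n-1$, where $n=dv(\beta)$. Hence $\omega$
is continuous at 0, and there are $p^{\ord_p(n)}$ zeros with
$v(W)>0$. Since $|H^{0+}|=p^{\ord_p(d)}$ this proves (a).

(b) The first inequality holds because $\sigma\pi\in D(b)$.
Let $H'$ be the set of $\sigma\in H^b$ for which it is
strict. Then $H'$ is a subgroup, and it contains $H^{b+}$
since $\omega$ is strictly decreasing. We may assume that $b$
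is rational, as otherwise $s^+(b)=s^-(b)$. Let $\sigma\in H'$.
By conjugation, $\wt\beta-\sigma\beta$ has $|H^{b+}|s^+(b)$
zeros in the residue disc of $D(b)$ which contains
$\sigma\pi$. The function $\wt\beta-\beta$ has the same number
of zeros there, because the two functions have the same
normalized reduction on $D(b)$. These residue discs are
$|H':H^{b+}|$ in number, so $|H^b|s^-(b)\ge|H'|s^+(b)$.

(c) Suppose there is no such $\sigma$. Then Lemma~\ref{ax},
applied to the fixed field $K_1$ of $H^{b+}$, gives $y$ with
$[K_1(y):K_1]\le p^{j-1}$ and $\lv(\beta-y)<\omega(b)$.
Enlarge $E$ so that it contains $y$. By Lemma~\ref{discs}(b)
the functions $\wt\beta-\beta$ and $\wt y-y$ differ by a
function with level at most
$\max\{\lv(\beta-y),\lv(\beta)-e\}<\omega(b)$. Hence $y$ and
$\beta$ have the same variation just to the right of $b$.
But $\wt y-y$ vanishes at $\sigma\pi$ for all
$\sigma\in H^{b+}$ which fix $y$, and these form a subgroup
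of index at most $p^{j-1}$. Thus $s^+(b)\ge p^{1-j}$, a
contradiction.
\end{proof}

\section{An invariant of Artin-Schreier characters}
\label{AS}

We keep the notation of Section~\ref{var}, and fix rational
numbers $x'>x>0$ with $H^{x+}=1$. For $\xi$ with
$v(\xi)=1/d$ let $D_\xi$ be the disc
$v(X/\xi-1)\ge\rho(x')$. Then $D_\pi=D(x')$, and by
Lemma~\ref{discs}(a) the function $t-\pi_K$ is a coordinate
on $D_\pi$. Let $F\in E$ be admissible. On $D_\pi$ we can
write
\begin{equation} \label{cm}
\wt F=\sum_{m\ge0}c_m(t-\pi_K)^m,\qquad c_m\in E,\quad
v(c_m)+m(1+x')\ge v(F).
\end{equation}
In characteristic $p$ the $c_m$ are the Hasse derivatives of
$F$ with respect to $\pi_K$, and the next lemma is just
Taylor's formula.

\begin{lemma} \label{taylor}
Let $b>\delta$ be rational and let $\xi\in D(b)$. Then
$t-t(\xi)$ is a coordinate on $D_\xi$ with valuation $1+x'$,
and on $D_\xi$ we have
$\wt F\equiv\sum_m\wt c_m(\xi)(t-t(\xi))^m$.
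\end{lemma}

\begin{proof}
Write
\[t(X(1+W))-t(X)=\sum_{j\ge1}t_j(X)W^j,\qquad
\wt F(X(1+W))=\sum_{j\ge0}F_j(X)W^j,\]
and work on the disc $v(W)\ge\rho(x')=x'-\delta$. We have
$t_j\in X^d\Lambda[[X]]$ and $F_j\in X^{dv(F)}\Lambda[[X]]$.
Let $t_j^*$ be a lift of $t_j(\pi)$ and set
$T^*=\sum_jt_j^*(\xi)W^j$. Since $v(t_j^*(\xi))=v(t_j(\pi))$,
the series $T^*$ is a coordinate with valuation $1+x'$. By
Lemma~\ref{discs}(b) it differs from $\sum_jt_j(\xi)W^j$ by a
function with valuation at least
\begin{equation} \label{err}
1+e+b+x'-\delta\ge1+x'+e.
\end{equation}
This proves the first claim. Comparing coefficients of $W^j$
in (\ref{cm}) expresses $F_j(\pi)$ as a polynomial in the
$c_m$ and the $t_i(\pi)$. All the terms in this identity have
valuation at least $v(F)-j\rho(x')$. It follows from
Lemma~\ref{discs}(b) that $\sum_jF_j(\xi)W^j$ and
$\sum_m\wt c_m(\xi)(T^*)^m$ differ by a function with
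valuation at least $v(F)+e>0$. By (\ref{err}) the same holds
with $t-t(\xi)$ in place of $T^*$.
\end{proof}

Set $\n=\{y\in C:\lv(y)<x'\}$. Let $\xi$ be as in the lemma
and let $\Phi=\sum_ma_m(t-t(\xi))^m$ be an analytic function
on $D_\xi$ which is admissible, in the sense that its
valuation is greater than $-e$. Define
\[\beta_\xi(\Phi)=\sum_{j\ge0}a_{p^j}^{1/p^j}\in C/\n.\]
To see that this makes sense, choose $\varpi$ with
$v(\varpi)=1+x'$. Then $\varpi\n=\m$, and the elements
$a_m\varpi^m$ are admissible and tend to 0. Hence the sum is
finite, and by (\ref{frob}) it is well-defined and additive
in $\Phi$. The map $\beta_\xi$ kills constants and functions
congruent to 0. It also kills $\wp(h)$ whenever $h^p$ is
admissible, since $h^p$ can then be computed term by term
modulo $\m$. If $\Phi-\Phi(\xi)$ has valuation $\mu$ on
$D_\xi$ then
\begin{equation} \label{size}
\lv(\beta_\xi(\Phi))\le x'+\max\{0,-\mu\}.
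\end{equation}
Equality holds if $\mu<0$ and the linear term of $\Phi$ at
$\xi$ has valuation $\mu$ on $D_\xi$, for then the term with
$j=0$ dominates. This last condition does not depend on the
coordinate.

Define $\beta(F)=\beta_\pi(\wt F)$. By Lemma~\ref{discs}(b) we
may replace $\wt F$ here with any series in
$X^n\Lambda[[X]]$ whose value at $\pi$ is $F$, provided that
$n/d>-e$. Hence $\beta(F)$ is additive in $F$ and vanishes if
$F\in\wp(E)$.

\begin{prop} \label{beta}
Let $F\in E$ be admissible.
\begin{enumerate}[(a)]
\item $\max\{\lv(\beta(F)),x'\}=\max\{\br(\chi_F),x'\}$.
\item $\beta(\sigma F)=\sigma\beta(F)$ for all
$\sigma\in\Gamma$.
\item Let $\beta\in\Kbar$ be a sufficiently long partial sum
of $\sum_jc_{p^j}^{1/p^j}$, and choose $\Omega\supset E$
sufficiently large. Let $b>\delta$ be rational, let
$\eta\in D_\Omega(b)$, and let $\xi$ be its image in $D_E(b)$.
Then $\wt\beta(\eta)$ represents $\beta_\xi(\wt F)$.
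\end{enumerate}
\end{prop}

\begin{proof}
(a) After subtracting an element of $\wp(E)$ we may assume
that either $F=0$, or $v(F)=-n/d$ with $n>0$ and $p\nmid n$.
In the second case
$\wt F(\pi(1+W))-F=F\cdot(wW+\cdots)$, where the series in
parentheses has integral coefficients and $w$ is a unit.
Hence $\wt F-F$ has valuation $\mu=x'-(n/d+\delta)$ on
$D_\pi$, and so does its linear term. Now use (\ref{brk}) and
(\ref{size}).

(b) Let $S$ be a lift of $\sigma\pi$. Then $\wt F\circ S$ is a
lift of $\sigma F$, and $S$ maps $D_\pi$ to $D_{\sigma\pi}$.
By conjugating (\ref{cm}) we get
$\wt F=\sum_m\sigma(c_m)(t-\pi_K)^m$ on $D_{\sigma\pi}$. By
Lemma~\ref{discs}(b), $t\circ S-t$ has valuation at least
$1+x'+e$ on $D_\pi$. Therefore
$\wt F\circ S\equiv\sum_m\sigma(c_m)(t-\pi_K)^m$ on $D_\pi$,
which gives (b).

(c) By Lemma~\ref{taylor} the element
$\sum_j\wt c_{p^j}(\xi)^{1/p^j}$ represents
$\beta_\xi(\wt F)$. In characteristic $p$ the relevant partial
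sum is equal to $\wt\beta(\eta)$. In characteristic 0 let
$\Omega$ contain the terms $\beta_j=c_{p^j}^{1/p^j}$ of
$\beta$. Lemma~\ref{discs}(b) gives
\[\varpi\wt\beta(\eta)\equiv\sum_j\varpi\wt\beta_j(\eta),
\qquad
(\varpi\wt\beta_j(\eta))^{p^j}\equiv
\varpi^{p^j}\wt c_{p^j}(\xi),\]
since all the terms are admissible. The claim follows from
(\ref{frob}).
\end{proof}

\section{Denominators of upper breaks} \label{den}

We are now ready to bound the denominators. Until
Theorem~\ref{bound} we assume that $k$ is algebraically
closed, that $G=\Gal(L/K)$ is a nonabelian $p$-group with
cyclic center, and that the largest upper break $u$ of $L/K$
has denominator $p^N>1$. Then $G^u$ is the central subgroup
$Z$ of order $p$.

Let $x_0<u$ be the largest break such that $G^{x_0}$ is not
elementary abelian. Set
\[x=\begin{cases}
x_0&\text{if }u-x_0<e,\\
u-\frac45e&\text{if }u-x_0\ge e.
\end{cases}\]
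Then $A=G^{x+}$ is elementary abelian and $u-x<e$. Choose
$\lambda:A\ra\F_p$ with $\lambda(Z)\ne0$. A normal subgroup
of $G$ which is contained in $\ker\lambda$ must be trivial.

We choose a finite Galois extension $E/K$ containing $L^A$
such that $H^{x+}=1$ and $\delta>u-e$. In characteristic $p$
we can take $E=L^A$. In characteristic 0 choose a rational
number $x_1$, with denominator prime to $p$, such that
$\max\{0,u-e\}<x_1\le x$. Serre's local class field theory
\cite{geo}, applied to a tame extension of $K$, shows that
$\Gamma^{x_1}/\Gamma^{x_1+}$ is infinite. Hence we can make
$|H^{x_1}|$ as large as we like while keeping $H^{x+}=1$.
Since $\delta\ge x_1(1-1/|H^{x_1}|)$ this gives $\delta>u-e$.

We view $\lambda$ as a character of $\Gamma_E$. Its break is
$d(u-\delta)<de$, so $\lambda=\chi_F$ for some admissible
$F\in E$ with $v(F)<0$. For rational $x'$ with $x<x'<u$, let
$\beta$ be the element of Proposition~\ref{beta}(c) and let
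$\omega$ be its variation. These depend on $x'$, which will
be chosen later. By Proposition~\ref{beta} we have
$\lv(\beta)=u$ and
\begin{equation} \label{move}
\max\{\lv(\sigma\beta-\beta),x'\}
=\max\{\br(\sigma\lambda-\lambda),x'\}\qquad(\sigma\in\Gamma).
\end{equation}

For $b>0$ let $a(b)$ be the largest $a>x$ such that
$[G^b,G^a]\ne1$, with $a(b)=x$ if there is no such $a$. Since
$[G^b,G^a]$ is normal in $G$, we have
\begin{equation} \label{ab}
a(b)=\max\{\br(\sigma\lambda-\lambda):\sigma\in G^b\}.
\end{equation}
Say that $b$ is a {\em corner} if $a(b+)<a(b)$. In this case
Lemma~\ref{pairing} gives a pairing
\[G^b/G^{b+}\times G^{a(b)}/G^{a(b)+}\longrightarrow Z.\]
Let $r(b)\ge1$ be its rank. Let $R(b)$ be the sum of the
ranks of the corners which are at most $b$, and let $R$ be
the sum of the ranks of all the corners.

\begin{lemma} \label{corners}
\begin{enumerate}[(a)]
\item $R\le\ell(G,A)$.
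\item If $b\ge0$ and $\omega(b)>x'$ then
$s^+(b)\le p^{R(b)-N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b$ be a corner and set $a=a(b)$. All subgroups
between $G^{a+}$ and $G^a$ are normal in $G$. Along a maximal
chain of these subgroups the centralizer in $G^b$ drops
$r(b)$ times. Distinct corners have distinct values of $a$,
so these chains fit together into a single chain.

(b) By Proposition~\ref{slopes}(a) we have $s^+(0)=p^{-N}$.
Suppose that $\omega(b)>x'$ and $n(b)>1$. Then (\ref{move})
and (\ref{ab}) show that $a(b)=\omega(b)>a(b+)$, so $b$ is a
corner. They also show that $n(b)$ is the index in $G^b$ of
the stabilizer of $\lambda|_{G^{a(b)}}$, which is $p^{r(b)}$.
Since $\omega$ is decreasing, the claim follows from
Proposition~\ref{slopes}(b).
\end{proof}

We first dispose of a case which occurs only in
characteristic 0.

\begin{prop} \label{far}
If $u-x_0\ge e$ then $N\le R$.
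\end{prop}

\begin{proof}
Choose $x'$ with $x<x'<u-\frac34e$, and suppose that $R<N$.
Let $b_1<\cdots<b_n$ be the corners with $a(b_i)>x'$. Set
$a_i=a(b_i)$ for $1\le i\le n$, and set $b_0=0$, $a_0=u$,
$a_{n+1}=x'$. The integers $j_i=N-R(b_i)$ for $0\le i\le n$
are positive and distinct. By (\ref{move}), (\ref{ab}), and
Proposition~\ref{slopes}(b) we have
$\omega(b_i)\ge a_i>x'>u-e$, and
$\lv(\sigma\beta-\beta)\le a_{i+1}$ for all
$\sigma\in\Gamma^{b_i+}$. Lemma~\ref{corners}(b) gives
$s^+(b_i)\le p^{-j_i}$. Hence by Proposition~\ref{slopes}(c),
\[a_i-a_{i+1}\le\frac{e}{p^{j_i-1}(p-1)}\qquad(0\le i\le n).\]
Summing these inequalities we get
$u-x'<pe/(p-1)^2\le\frac34e$, a contradiction.
\end{proof}

From now on we assume that $x=x_0$. We will compute $\omega$
near $x$ by putting $\wt F$ into a normal form. Choose
$\kappa,\kappa'\in C$ with $v(\kappa)=\rho(x)$ and
$v(\kappa')=1+x$. Then $z=(X/\pi-1)/\kappa$ identifies $D(x)$
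with the closed unit disc. By Lemma~\ref{discs}(a) the series
\[T=(t-\pi_K)/\kappa'=\sum_{m\ge1}\tau_mz^m\]
has integral coefficients which tend to 0, and $\tau_1$ is a
unit.

\begin{lemma} \label{normal}
There are $c\in C$ and $Q,h\in C[z]$, with $c$, $Q$, and
$h^p$ admissible on $D(x)$, such that
\begin{equation} \label{nf}
\wt F\equiv cT+Q+\wp(h)
\end{equation}
on $D(x)$. Every nonzero term $q_mz^m$ of $Q$ satisfies
$m>1$, $p\nmid m$, and $v(q_m)\le0$.
\end{lemma}

\begin{proof}
Let $\Phi=\sum_ma_mz^m$ be admissible on $D(x)$. By
repeatedly replacing terms $a^pz^{pm}$ with $az^m$, and
writing $a_0$ as a value of $\wp$, we get
\[\Phi\equiv\sum_{p\nmid m}q_m(\Phi)z^m+\wp(h),\qquad
q_m(\Phi)\equiv\sum_ja_{mp^j}^{1/p^j},\]
with $h$ a polynomial. Terms with positive valuation may be
omitted. So it is enough to find an admissible $c$ with
$q_1(cT)\equiv q_1(\wt F)$. Choose $J$ such that
$v(\tau_{p^j})>-v(F)$ for $j>J$, and let $y\in C$ satisfy
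\[\sum_{j=0}^J\tau_{p^j}^{1/p^j}y^{p^{J-j}}=q_1(\wt F).\]
Since $\tau_1$ is a unit, $c=y^{p^J}$ satisfies
$v(c)\ge v(F)$. Hence $c$ has the required property.
\end{proof}

The data $c,Q,h$ do not depend on $x'$. By continuity they
remain admissible, and (\ref{nf}) remains valid, on $D(b)$
for $b$ slightly less than $x$. Let $\mu(b)$ be the valuation
of $Q$ on $D(b)$. Thus
\[\mu(b)=\min_m\{v(q_m)+m(\rho(b)-\rho(x))\}.\]

\begin{lemma} \label{end}
Let $b$ be a rational number with $\delta<b<x'$ such that
Lemma~\ref{normal} holds on $D(b)$. If
$\mu_1=\mu(b)+\rho(x')-\rho(b)$ is negative then
$\omega(b)=x'-\mu_1$.
\end{lemma}

\begin{proof}
Let $\xi\in D(b)$. Then $D_\xi\subset D(b)$, so (\ref{nf})
gives $\beta_\xi(\wt F)=c/\kappa'+\beta_\xi(Q)$. Hence by
Proposition~\ref{beta}(c), if $\eta$ lies over $\xi$ then
$\wt\beta(\eta)-\beta$ represents
$\beta_\xi(Q)-\beta_\pi(Q)$. The function $Q-Q(\xi)$ has
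valuation at least $\mu_1$ on $D_\xi$. Since the exponents of
$Q$ are prime to $p$, the functions $z\,dQ/dz$ and $Q$ have
the same valuation on $D(b)$. So for some $\xi$ the linear
term of $Q$ at $\xi$ has valuation exactly $\mu_1$ on
$D_\xi$. By (\ref{size}) the maximum of $\lv(\beta_\xi(Q))$
is therefore $x'-\mu_1$. On the other hand, $Q$ has no linear
term at $\pi$, so its valuation on $D_\pi$ is greater than
$\mu_1$. Thus $\lv(\beta_\pi(Q))<x'-\mu_1$, and the lemma
follows.
\end{proof}

If $Q$ is integral then it governs the structure of $G^x$.
The curves which appear in the next proof are of the kind
studied by Lehr and Matignon \cite{LM}.

\begin{lemma} \label{critical}
Suppose that $\mu(x)\ge0$.
\begin{enumerate}[(a)]
\item We have $[G^x,A]=1$, and all commutators and $p$th
powers of elements of $G^x$ lie in $Z$.
\item Let $2r$ be the rank of the commutator form on $G^x/A$.
Then $Q\ne0$, and $m=\deg Q$ satisfies
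$(m-1)/|H^x|\ge p^{-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\sigma\in H^x$ set $y_\sigma=\sigma\pi/\pi-1$ and
$S_\sigma=X(1+\wt y_\sigma)$. Then $S_\sigma$ is a lift of
$\sigma\pi$ which maps $D(x)$ to itself, and
$z\circ S_\sigma\equiv z+z_\sigma$, where $z_\sigma\in k$ is
the reduction of $y_\sigma/\kappa$. The map
$\sigma\mapsto z_\sigma$ embeds $H^x$ into the additive group
of $k$. By Lemma~\ref{discs}(b), $T\circ S_\sigma-T$ has
valuation at least $e$ on $D(x)$. Hence (\ref{nf}) gives
\begin{equation} \label{diff}
\wt F\circ S_\sigma-\wt F\equiv
(Q\circ S_\sigma-Q)+\wp(h\circ S_\sigma-h).
\end{equation}
Since $Q$ is integral, (\ref{size}) and
Proposition~\ref{beta}(a) show that
$\br(\sigma\lambda-\lambda)\le x'$ for every $x'>x$.
Therefore $\sigma\lambda=\lambda$. It follows that the normal
subgroup $[G^x,A]$ lies in $\ker\lambda$, so it is trivial.
Commutators and $p$th powers of elements of $G^x$ lie in $A$,
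and they now depend only on the cosets of these elements
modulo $A$. Since $G^x/A$ is central in $G/A$, they lie in
$A\cap Z(G)=Z$.

(b) Let $\wp(y)=F$ and let $\widehat G$ be the Galois group
of $E(y)$ over the fixed field of $H^x$. Then $\widehat G$ is
a central extension of $H^x$ by $\F_p$, namely the pullback
of $G^x/\ker\lambda$ along the surjection $H^x\ra G^x/A$.
Since $G^x$ is not elementary abelian, (a) shows that
$\widehat G$ is not elementary abelian. Furthermore,
$\widehat G$ has an abelian subgroup of index $p^r$ which
contains $\F_p$.

Since $\sigma\lambda=\lambda$ there are $g_\sigma\in E$ with
$\sigma F-F=\wp(g_\sigma)$ for $\sigma\in H^x$. We can extend
$\sigma$ to $E(y)$ so that $\sigma y\equiv y+g_\sigma$. Thus
$\widehat G$ is defined by the $\F_p$-valued cocycle
\[\epsilon(\sigma,\sigma')\equiv
g_\sigma+\sigma g_{\sigma'}-g_{\sigma\sigma'}.\]
Set $f_\sigma=\wt g_\sigma-(h\circ S_\sigma-h)$. By
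Lemma~\ref{discs}(b) the functions
$z\circ S_{\sigma'}\circ S_\sigma$ and
$z\circ S_{\sigma\sigma'}$ differ by a function with
valuation at least $e$ on $D(x)$. Using this, (\ref{diff}),
and the same lemma once more, we get
\[\wp(f_\sigma)\equiv Q\circ S_\sigma-Q,\qquad
f_\sigma+f_{\sigma'}\circ S_\sigma-f_{\sigma\sigma'}
\equiv\epsilon(\sigma,\sigma').\]
The first congruence shows that $f_\sigma$ is integral, so it
has a reduction $\overline f_\sigma\in k[z]$. If $Q=0$ then
$\overline f_\sigma\in\F_p$, so $\epsilon$ is a coboundary and
$\widehat G$ is elementary abelian. Hence $Q\ne0$, and the
reduction $\overline Q$ has degree $m>1$ with $p\nmid m$.

The two congruences say that $\widehat G$ acts on the
function field of the curve $Y^p-Y=\overline Q(z)$ by
\[z\mapsto z+z_\sigma,\qquad
Y\mapsto Y+\overline f_\sigma(z)+i\qquad(i\in\F_p).\]
Complete this field at $z=\infty$. The $C_p$-extension of
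$k((1/z))$ generated by $Y$ has break $m$, and the nontrivial
translations act on $k((1/z))$ with break 1. Therefore the
abelian subgroup of index $p^r$ defines an extension with an
upper break $1+(m-1)p^r/|H^x|$. By the Hasse-Arf theorem this
number is an integer, which proves (b).
\end{proof}

We can now prove the Hasse-Arf theorem for $p$-groups in its
sharp form.

\begin{theorem} \label{bound}
Let $K$ be a local field of characteristic 0 or $p$, with
residue characteristic $p>2$. Let $G$ be a nontrivial finite
$p$-group and let $L/K$ be a totally ramified $G$-extension.
Then every upper ramification break of $L/K$ lies in
$p^{-\nu(G)}\Z$.
\end{theorem}

\begin{proof}
The breaks are unchanged when we pass to the completion of
the maximal unramified extension, so we may assume that $k$
is algebraically closed. Let $u$ be an upper break with
denominator $p^N>1$. Among the normal subgroups of $G$ which
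contain $G^{u+}$ but not $G^u$, choose a maximal one $M$.
Every nontrivial normal subgroup of $G/M$ contains the image
of $G^u$, so $G/M$ has cyclic center. Its largest break is
$u$, and it is nonabelian by the Hasse-Arf theorem. Since
$\nu(G/M)\le\nu(G)$ we may assume that $M=1$ and use the
notation of this section.

If $u-x_0\ge e$ then $N\le R\le\nu(G)$ by
Proposition~\ref{far} and Lemma~\ref{corners}(a). So assume
that $x=x_0$.

Suppose $\mu(x)<0$. Choose $x'$ so close to $x$ that
$\mu_1<0$ whenever $x<b<x'$. On this interval $\rho$ has
slope 1, and $\mu$ has slopes at least 2. Hence
Lemma~\ref{end} gives $\omega(b)>x'$ and $s^+(b)\ge1$. By
Lemma~\ref{corners} we again get $N\le R\le\nu(G)$.

Now suppose $\mu(x)\ge0$, and let $m,r$ be as in
Lemma~\ref{critical}. The nonzero coefficients of $Q$ are
units, so for $b<x$ we have
\[\mu_1=(m-1)(\rho(b)-\rho(x))+x'-x.\]
Fix $b$ slightly less than $x$, and then choose $x'$ so close
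to $x$ that $\mu_1<0$. Applying Lemma~\ref{end} near $b$ we
get $\omega(b)>x'$ and $s^+(b)=(m-1)/|H^x|\ge p^{-r}$. Hence
by Lemma~\ref{corners},
\[N\le R+r\le\ell(G,A)+r.\]
It remains to lengthen a centralizer chain in $A$ by $r$
steps. Set $V=G^x/A$ and let $V_0$ be the radical of the
commutator form. Since $p>2$, Lemma~\ref{critical}(a) implies
that $g\mapsto g^p$ induces a linear map $V\ra Z$. The image
of its kernel in the symplectic space $V/V_0$ has codimension
at most 1, so it contains an isotropic subspace of dimension
$r$. Thus the kernel contains an isotropic subspace $U$ of
dimension $r$ with $U\cap V_0=0$. Let
$A=U_0<U_1<\cdots<U_r$ be the preimages in $G^x$ of a
complete flag in $U$. These subgroups are elementary abelian,
they are normal in $G$ because $V$ is central in $G/A$, and
their centralizers in $G^x$ are distinct. Therefore
\[N\le\ell(G,A)+r\le\ell(G,U_r)\le\nu(G).\qedhere\]
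\end{proof}

Theorems~\ref{exist} and \ref{bound} together prove
(\ref{main}). The upper bound also gives information about
arbitrary Galois extensions.

\begin{cor} \label{tame}
Let $L/K$ be a finite Galois extension of local fields with
residue characteristic $p>2$, with wild inertia group $P\ne1$
and ramification index $m|P|$. Then every upper ramification
break of $L/K$ lies in $m^{-1}p^{-\nu(P)}\Z$.
\end{cor}

\begin{proof}
The positive upper breaks of $L/K$ are those of $L/L^P$
divided by $m$.
\end{proof}

\begin{remark}
Let $|G|=p^n$ and let $b_1\le\cdots\le b_n$ be the lower
breaks of a totally ramified $G$-extension, with
multiplicities. Consecutive upper breaks differ by
$(b_{i+1}-b_i)/p^i$, so Theorem~\ref{bound} gives
$b_{i+1}\equiv b_i\pmod{p^{i-\nu(G)}}$ for $\nu(G)\le i<n$.
For abelian groups these are the usual Hasse-Arf
congruences.
\end{remark}

\begin{remark}
Both theorems are false for $p=2$. The quaternion group of
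order 8 has $\nu=0$, but it admits nonintegral breaks. The
dihedral group of order 8 has $\nu=1$, but in characteristic
2 its breaks are always integers. Both facts are proved in
\cite{p3}. We have not determined the correct invariant for
$p=2$.
\end{remark}

\begin{remark}
Theorem~\ref{exist} makes no claim about a fixed field of
characteristic 0 with $e<e_0$. Such a field may have no
totally ramified $G$-extensions at all. We also do not claim
that Corollary~\ref{tame} is sharp when $m>1$, since it
ignores the action of tame inertia on $P$.
\end{remark}

\end{document}
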